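\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}

\title[Rigidity of nearest-neighbor graphs]
{Asymptotic Conformality and the Rigidity Threshold of Nearest-Neighbor Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a random sample of $n$ points from a convex domain in $\R^d$, $d\ge2$. Local ordinal embedding asks for a configuration with the same unweighted directed $k$-nearest-neighbor graph as $X$. We determine, up to logarithmic factors, how large $k$ must be for all such configurations to approach similar copies of $X$. The threshold is $k=n^{1/(d+1)}$.

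As soon as $k/\log n\to\infty$, every nonconstant limit of these configurations is a conformal image of the domain. Below the threshold, every conformal embedding of the closed domain arises in this way, so logarithmically many neighbors do not suffice. Above the threshold only similarities arise. For $k\le n^{2/(d+2)}$, the largest possible error is $\min\{1,(n/k^{d+1})^{1/d}\}$ up to logarithmic factors.
\end{abstract}

\maketitle

\section{Introduction}

Let $X\subset\R^d$ be a finite set whose pairwise distances are distinct. For $x\in X$, let $N(x)$ consist of $x$ and its $k$ nearest neighbors in $X$. A map $\varphi\colon X\to\R^d$ is called a \emph{realization} of the $k$-nearest-neighbor graph if
\begin{equation}\label{eq:realization}
 y\in N(x),\quad z\in X\setminus N(x)\quad\implies\quad
 |\varphi(x)-\varphi(y)|<|\varphi(x)-\varphi(z)|.
\end{equation}
This is a weak quasisymmetry condition with constant $1$, imposed at a single radius around each point. Every similarity is a realization. We measure the failure of the converse by
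\[
 \Delta(X)=\sup_{\varphi}\ \inf_{S}\ \max_{x\in X}|S(\varphi(x))-x|,
\]
where $\varphi$ ranges over realizations and $S$ over similarities of $\R^d$.

Recovering a configuration from comparisons of distances is the problem of ordinal embedding, whose theory goes back to Shepard \cite{Shepard}. When all comparisons are given, uniqueness in the large-sample limit was proved by Kleindessner and von Luxburg \cite{KvL}, and rates were obtained in \cite{AC,EJ}. Terada and von Luxburg \cite{TvL} introduced \emph{local ordinal embedding}, in which only the comparisons \eqref{eq:realization} are given. For a random sample of size $n$, it is called \emph{consistent} if $\Delta(X)\to0$. They stated consistency for
\[
 k\gg n^{2/(d+2)}(\log n)^{d/(d+2)}.
\]
Arias-Castro \cite{AC} observed that their argument rests on an apparently incomplete proof in \cite{vLA}. He proved consistency for $k\gg\sqrt{n\log n}$ when further comparisons among the neighbors are supplied. Hashimoto, Sun, and Jaakkola \cite{HSJ} showed, under an equicontinuity hypothesis, that a particular estimator recovers the metric in the displayed range. In practice the method is also run with $k$ of order $\log n$; see \cite{CW}. This leaves open how many neighbors local ordinal embedding needs, and in particular whether $k\gg\log n$ is enough. We answer both questions.

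Throughout the paper, $d\ge2$, $\Omega\subset\R^d$ is a bounded convex open set, and $\mu=p\,dx$ is a probability measure on $\Omega$ whose density is Lipschitz and bounded away from $0$. The set $X=X^{(n)}$ consists of the first $n$ terms of an independent sequence with law $\mu$, and $k=k_n$ satisfies
\[
 k/\log n\to\infty,\qquad k/n\to0.
\]
We write
\[
 \ell=\log n,\qquad \rho=(k/n)^{1/d},\qquad \kappa=k\rho=(k^{d+1}/n)^{1/d}.
\]
Constants may depend on $\Omega$, $p$, and the sequence $(k_n)$. Conformal maps and similarities may reverse orientation. Maps $\varphi_n$ on $X^{(n)}$ \emph{converge locally uniformly} to $f$ if $\max_{X^{(n)}\cap K}|\varphi_n-f|\to0$ for every compact $K\subset\Omega$.

Our first result says that the graph always determines the conformal structure.

\begin{theorem}\label{thm:conformal}
Almost surely, every uniformly bounded sequence of realizations $\varphi_n\colon X^{(n)}\to\R^d$ has a subsequence that converges locally uniformly to a constant or to a conformal embedding of $\Omega$.
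\end{theorem}

A conformal map agrees with a similarity up to an error $O(\rho^2)$ on a ball of radius $\rho$, which is the size of $N(x)$. The distances from $x$ to its $k$th and $(k+1)$st neighbors typically differ by about $\rho/k$. The ratio of these two lengths is $\kappa$, and it decides whether the graph distinguishes conformal maps from similarities.

\begin{theorem}\label{thm:rigid}
There is a constant $C$ such that, almost surely, for all large $n$,
\[
 \Delta(X)\le C\Bigl(\frac{\ell^3}{\kappa}+\rho\Bigr).
\]
\end{theorem}

In the opposite direction, a conformal map can be corrected to an exact realization when $\kappa$ is small.

\begin{theorem}\label{thm:flexible}
The following statements hold almost surely.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\kappa\ell^5\to0$, then for every conformal embedding $f$ of a neighborhood of $\overline\Omega$ there are realizations $\varphi_n$ with $\max_{X^{(n)}}|\varphi_n-f|\to0$.
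\item If $k\le n^{2/(d+2)}$, then $\Delta(X)\ge c\min\{1,1/(\kappa\ell^5)\}$ for all large $n$, where $c>0$ is a constant.
\end{enumerate}
\end{theorem}

Thus local ordinal embedding is consistent if $k\ge n^{1/(d+1)}\ell^{3}$, and inconsistent if $k\le n^{1/(d+1)}\ell^{-5}$. For $k\le n^{2/(d+2)}$ we have $\rho\le1/\kappa$, so the two bounds on $\Delta(X)$ agree up to logarithmic factors. We do not determine the optimal powers of $\ell$. Theorem~\ref{thm:flexible} concerns the set of exact solutions of \eqref{eq:realization}; it makes no claim about estimators that exploit the randomness of the sample.

The method comes from Matsuzaki and Tao \cite{MT}, who proved that weak asymptotic symmetry implies asymptotic symmetry for quasisymmetric embeddings of the line in the plane. They normalize a sequence of counterexamples at vanishing scales, show that the limit preserves equidistant triples exactly, and identify it by a rigidity theorem. We apply this scheme twice. First we normalize by the radius of the neighborhoods, and the Beckman--Quarles theorem identifies the limit. This yields an asymptotically conformal interpolation, in analogy with the extension in \cite{MT}, and proves Theorem~\ref{thm:conformal}. Then we normalize by the size of the remaining error. The second limit preserves equidistant triples infinitesimally, and its rigidity gives a local error of order $\ell^3/k$. Summing this error over $1/\rho$ steps gives Theorem~\ref{thm:rigid}. Compactness was used for ordinal embedding in \cite{AC}, and overlapping patches are glued in the algorithm of \cite{CW}.

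Section~\ref{sec:prelim} contains the rigidity statements and the counting estimates. Theorems~\ref{thm:conformal}, \ref{thm:rigid}, and \ref{thm:flexible} are proved in Sections~\ref{sec:conformal}, \ref{sec:rigid}, and \ref{sec:flexible}, respectively.

\section{Preliminary results}\label{sec:prelim}

We write $B(x,t)$ for an open ball, $|E|$ for Lebesgue measure, $\omega=|B(0,1)|$, and $\sigma$ for surface measure on $\Sph^{d-1}$. The letter $e$ denotes a unit vector, and ``almost every $(a,e)$'' refers to $da\,d\sigma(e)$.

\subsection{Rigidity at unit distance}

We use the following classical result \cite{BQ}.

\begin{theorem}[Beckman--Quarles]\label{thm:BQ}
Let $d\ge2$. A map $\R^d\to\R^d$ that sends every pair at distance $1$ to a pair at distance $1$ is an isometry.
\end{theorem}

Our first limit will be a relation that is not known in advance to be single-valued. The next lemma covers this situation.

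\begin{lemma}\label{lem:relation}
Let $\Gamma\subset\R^d\times\R^d\times(0,\infty)$, and assume that its projection to the first factor is onto and proper. Suppose that, for all $(x,y,R),(x',y',R')\in\Gamma$,
\begin{equation}\label{eq:relation}
\begin{aligned}
 |x-x'|<1&\implies|y-y'|\le\min\{R,R'\},\\
 |x-x'|>1&\implies|y-y'|\ge\max\{R,R'\}.
\end{aligned}
\end{equation}
Then $\Gamma=\{(x,Tx,\lambda):x\in\R^d\}$ for a similarity $T$ of ratio $\lambda$.
\end{lemma}

\begin{proof}
Choose a Borel section $g(x)=(y(x),R(x))$, for instance the lexicographically least point of each fiber. It is locally bounded. Let $x$ be a Lebesgue point of $g$ and let $|x-x'|=1$. Both $B(x',1)$ and its exterior have density $1/2$ at $x$, so each contains a sequence tending to $x$ along which $g$ tends to $g(x)$. By \eqref{eq:relation},
\begin{equation}\label{eq:unit}
 |y(x)-y(x')|=R(x)=R(x').
\end{equation}

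Take an ultrafilter on $\R^d$ containing all sets $B(0,\varepsilon)\setminus Z$ with $|Z|=0$, and let $\tilde g(x)$ be the limit of $g(x+h)$ as $h$ runs along it. By properness, $\tilde g=(\tilde y,\tilde R)$ is again a section of $\Gamma$. For each $x$, the point $x+h$ is a Lebesgue point for almost every $h$. Hence $\tilde g$ satisfies \eqref{eq:unit} for \emph{every} pair at distance $1$. Any two points are joined by a chain of unit steps, so $\tilde R$ is a constant $\lambda$. By Theorem~\ref{thm:BQ}, $\tilde y$ is a similarity of ratio $\lambda$.

We may now assume that $(x,x,1)\in\Gamma$ for all $x$. Let $(x',y',R')\in\Gamma$. The first line of \eqref{eq:relation} shows that $B(x',1)$ lies in the closed ball of radius $\min\{1,R'\}$ about $y'$. Thus $y'=x'$ and $R'\ge1$. The second line then gives $R'\le1$.
\end{proof}

If $|a-b|=L>0$, a computation in cylindrical coordinates shows that the image of Lebesgue measure under $x\mapsto(|x-a|,|x-b|)$ has density
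\begin{equation}\label{eq:bipolar}
 J(t,t',L)=c_d\,\frac{t\,t'\,H^{d-3}}{L},
\end{equation}
where $H$ is the height of the triangle with base $L$ and sides $t,t'$. In particular, $\sigma*\sigma$ has density $J(1,1,|x|)$, which is positive for $0<|x|<2$. Taking two unit steps, we see that for measurable $g$,
\begin{equation}\label{eq:ergodic}
 g(a+e)=g(a)\ \text{for almost every }(a,e)\quad\implies\quad g\text{ is constant almost everywhere}.
\end{equation}

The second limit will be identified by an infinitesimal version of Theorem~\ref{thm:BQ}.

\begin{lemma}\label{lem:infinitesimal}
Let $v\colon\R^d\to\R^d$ and $s\colon\R^d\to\R$ be measurable, and suppose that
\begin{equation}\label{eq:infinitesimal}
 e\cdot(v(a+e)-v(a))=s(a)\qquad\text{for almost every }(a,e).
\end{equation}
Then $s=\beta$ and $v(x)=\beta x+Ax+b$ almost everywhere, where $\beta\in\R$, $b\in\R^d$, and $A$ is skew-symmetric.
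\end{lemma}

\begin{proof}
Replacing $(a,e)$ by $(a+e,-e)$ gives $s(a+e)=s(a)$. By \eqref{eq:ergodic}, $s$ is a constant $\beta$. After subtracting $\beta x$ from $v$, we may assume that $s=0$.

We first show that $v$ is locally essentially bounded. Let $e_1,\dots,e_d,e_1',\dots,e_d'$ be independent uniform unit vectors. There is $C$ such that, with probability greater than $3/4$,
\[
 |w|\le C\max_i|e_i\cdot w|\quad\text{and}\quad|w|\le C\max_j|e_j'\cdot w|\qquad(w\in\R^d).
\]
Fix a ball $B$. The law of $e_i+e_j'$ is absolutely continuous. Hence there is $M$ such that, for each $a\in B$, with probability greater than $3/4$ we have $|v(a+e_i+e_j')|\le M$ for all $i,j$. For almost every $a$, \eqref{eq:infinitesimal} holds almost surely at all the pairs $(a,e_i)$ and $(a+e_i,e_j')$. An outcome with all these properties gives $|v(a+e_i)|\le CM$, and then $|v(a)|\le C^2M$.

By mollification, it remains to treat smooth $v$, for which \eqref{eq:infinitesimal} holds everywhere. Put $D_hv=v(\cdot+h)-v$. These operators commute, so $D_{e_1}\cdots D_{e_d}v$ is orthogonal to each of the unit vectors $e_1,\dots,e_d$. It vanishes when they are independent, and hence always by continuity. Every vector is a finite sum of unit vectors, so $D_{h_1}\cdots D_{h_d}v=0$ for all $h_1,\dots,h_d$. Thus $v$ is a polynomial.

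Suppose that its degree is $m\ge1$, and let $v_m$ be its leading homogeneous part. The terms of degree $m-1$ in $a$ in \eqref{eq:infinitesimal} give $e\cdot Dv_m(a)e=0$, so $Dv_m$ is skew-symmetric. Then $\partial_j\partial_lv_m^i$ is skew in $(i,j)$ and symmetric in $(j,l)$, and therefore vanishes. Hence $m=1$ and $Dv$ is a constant skew-symmetric matrix.
\end{proof}

\subsection{Counting estimates}

Let $\mathcal S_m$ be the class of sets $B_0\setminus\bigcup_{i=1}^m(B_i\setminus B_i')$, where each of the $2m+1$ sets is an open ball, a closed ball, or empty.

\begin{lemma}\label{lem:count}
There is a constant $C_0$ such that, almost surely, for all large $n$,
\begin{equation}\label{eq:count}
 \bigl|\#(X\cap S)-n\mu(S)\bigr|\le C_0\bigl(\sqrt{n\mu(S)\,m\ell}+m\ell\bigr)
 \qquad(m\ge1,\ S\in\mathcal S_m).
\end{equation}
\end{lemma}

\begin{proof}
Suppose that a class of sets cuts at most $V$ subsets out of any $2n$ points, and put $t=\log(8V/\eta)$. By the relative deviation inequalities of Vapnik and Chervonenkis \cite[Theorem~5.1]{BBL}, with probability at least $1-\eta$ the left side of \eqref{eq:count} is at most $C(\sqrt{n\mu(S)t}+t)$ for all $S$ in the class. Balls have finite VC dimension, so we may take $V\le n^{Cm}$ for $\mathcal S_m$. Take $\eta=n^{-3}$, sum over $m\le n$, and apply the Borel--Cantelli lemma. The case $m>n$ is trivial.
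\end{proof}

We call an $n$-point subset of $\Omega$ \emph{regular} if its distances are distinct and it satisfies \eqref{eq:count}. From here to the end of Section~\ref{sec:rigid} the argument is deterministic: $X$ is any regular set, and $n$ is large.

Since $\Omega$ is convex, there are $c,t_0>0$ such that
\begin{equation}\label{eq:cone}
 \sigma\{e:x+te\in\Omega\}\ge c\qquad(x\in\Omega,\ 0<t\le t_0).
\end{equation}
Put $r(x)=\max_{y\in N(x)}|x-y|$. By \eqref{eq:count} and \eqref{eq:cone}, every point of $\Omega$ is within $o(\rho)$ of $X$, and
\begin{equation}\label{eq:radius}
 c_1\rho\le r(x)\le C_1\rho\qquad(x\in X).
\end{equation}
For a realization $\varphi$, put $R(x)=\max_{y\in N(x)}|\varphi(x)-\varphi(y)|$. Condition \eqref{eq:realization} becomes
\begin{equation}\label{eq:balls}
 |x-y|\le r(x)\iff|\varphi(x)-\varphi(y)|\le R(x)\qquad(x,y\in X).
\end{equation}

The next lemma supplies compactness.

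\begin{lemma}\label{lem:chain}
Every realization has $R>0$. For each $\Lambda$ there is $C_\Lambda$ such that
\[
 R(x')\le C_\Lambda R(x),\qquad|\varphi(x)-\varphi(x')|\le C_\Lambda R(x)
\]
whenever $x,x'\in X$ and $|x-x'|\le\Lambda\rho$.
\end{lemma}

\begin{proof}
Let $y\in N(x)$. If $N(y)=N(x)$, then $R(y)\le2R(x)$. Otherwise the two sets, having equal size, admit a point $z\in N(x)\setminus N(y)$, and $R(y)<|\varphi(y)-\varphi(z)|\le2R(x)$. Now follow the segment from $x$ to $x'$ by $O(\Lambda+1)$ sample points with steps shorter than $c_1\rho$. This proves both inequalities. If $R$ vanished at one point, they would force $\varphi$ to be constant, contrary to \eqref{eq:realization}.
\end{proof}

For $z\in\Omega$, put $\rho_z=(k/(n\omega p(z)))^{1/d}$, which is comparable to $\rho$.

\begin{lemma}\label{lem:affine}
If an affine map $g\colon\R^d\to\R^d$ satisfies $|g|\le t$ at $k/4$ or more points of $X\cap B(z,\rho_z)$, then $|g(x)|\le Ct(1+|x-z|/\rho)$ for all $x$.
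\end{lemma}

\begin{proof}
The part of a slab of width $\eta\rho$ inside $B(z,\rho_z)$ is covered by $O(\eta^{1-d})$ balls of radius $\eta\rho$. By \eqref{eq:count}, it contains $O(\eta k)$ sample points, which is fewer than $k/4$ for a small fixed $\eta$. Hence each coordinate of $g$ has gradient at most $2t/(\eta\rho)$.
\end{proof}

\section{Quasiconformal interpolation and proof of Theorem~\ref{thm:conformal}}\label{sec:conformal}

We show that a realization is almost a similarity at scale $\rho$, and then interpolate it by a quasiconformal map whose dilatation tends to $1$.

\subsection{The first normalization}

A \emph{blow-up sequence} consists of regular sets $X$, with $n\to\infty$ along a subsequence, and points $z_n\in\Omega$ such that $\dist(z_n,\partial\Omega)/\rho\to\infty$. Along such a sequence we always use the coordinates $(x-z_n)/\rho_{z_n}$, and we put
\[
 \nu_n=\frac\omega k\sum_{x\in X}\delta_x.
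\]
On bounded sets, $n\mu$ now has density $(1+o(1))k/\omega$ and the density has Lipschitz constant $O(k\rho)$. By \eqref{eq:count},
\begin{equation}\label{eq:local-count}
 \nu_n(S)-|S|\to0
\end{equation}
uniformly for $S\in\mathcal S_m$ contained in a fixed ball, provided $m\ell=o(k)$. In particular, $\nu_n$ converges vaguely to Lebesgue measure.

We also have, uniformly for sample points $a,b$ in a bounded set,
\begin{equation}\label{eq:local-radius}
 r(a)\to1,\qquad|r(a)-r(b)|\le C\bigl(\sqrt{\ell/k}+\rho|a-b|\bigr).
\end{equation}
Indeed, $n\mu(B(a,r(a)))=k+O(\sqrt{k\ell})$. Moving the center from $a$ to $b$ changes this quantity by $O(k\rho|a-b|)$, and its derivative with respect to the radius is comparable to $k$.

\begin{proposition}\label{prop:first}
Let $\varphi_n$ be realizations along a blow-up sequence. After passing to a subsequence and composing $\varphi_n$ with similarities, we have
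\[
 \varphi_n(x)-x\to0,\qquad R(x)\to1
\]
uniformly for sample points $x$ in bounded sets.
\end{proposition}

\begin{proof}
Normalize so that $\varphi_n=0$ and $R=1$ at the sample point nearest to $0$. By Lemma~\ref{lem:chain}, the functions $\varphi_n$, $R$, and $1/R$ are uniformly bounded on bounded sets. Along a subsequence, the sets $\{(x,\varphi_n(x),R(x)):x\in X\}$ converge in the sense of Kuratowski to a closed set $\Gamma$. Its projection to the first factor is onto and proper. Since $r\to1$, condition \eqref{eq:balls} gives \eqref{eq:relation} in the limit. By Lemma~\ref{lem:relation}, $\Gamma=\{(x,Tx,\lambda)\}$, and the maps $T^{-1}\circ\varphi_n$ have the required property.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:conformal}}

We return to the original coordinates. Triangulate the cubical grid of mesh $\rho$ in the standard way. At each vertex in $\Omega$, let $F_n$ take the value of $\varphi_n$ at a nearest sample point, and extend $F_n$ affinely to the simplices.

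Fix a domain $\Omega'$ with compact closure in $\Omega$, and put $\Lambda=C_1+2$. By Proposition~\ref{prop:first} and an argument by contradiction, each $z\in\Omega'$ admits a similarity $T_z$, of ratio $\lambda_z$, such that
\[
 T_z\varphi_n(x)=x+o(\rho),\qquad\lambda_zR(x)=\rho_z+o(\rho)
 \qquad\bigl(x\in X\cap B(z,(\Lambda+2d)\rho)\bigr),
\]
uniformly in $z$. Every vertex is within $o(\rho)$ of $X$. Therefore, on $B(z,\Lambda\rho)$,
\[
 T_zF_n(x)=x+o(\rho),\qquad D(T_zF_n)=I+o(1).
\]
In particular, $F_n$ is injective on this ball and its dilatation there is $1+o(1)$.

Suppose that $z,z'\in\Omega'$ and $|z-z'|\ge\Lambda\rho$. Let $x,x'$ be nearest sample points to $z,z'$. By \eqref{eq:radius} and \eqref{eq:balls},
\[
 |\varphi_n(x)-\varphi_n(x')|>\max\{R(x),R(x')\}.
\]
On the other hand, $|F_n(z)-\varphi_n(x)|=o(R(x))$, and likewise at $z'$. Hence $F_n(z)\ne F_n(z')$.

Thus the maps $F_n$ are uniformly bounded $(1+o(1))$-quasiconformal embeddings of $\Omega'$. By the compactness theorems for quasiconformal maps \cite[Sections~19--21 and~37]{Vaisala}, a subsequence converges locally uniformly to a constant or to a $1$-quasiconformal embedding. The latter is conformal; see \cite{IM}. Since $R$ is bounded, $F_n-\varphi_n\to0$ uniformly on $X\cap\Omega'$. Exhausting $\Omega$ and taking a diagonal subsequence completes the proof.\qed

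\section{Linearization and proof of Theorem~\ref{thm:rigid}}\label{sec:rigid}

In this section we assume that $k\ge n^{1/(d+1)}$, and we put
\[
 \delta=\ell^3/k.
\]
The aim is to replace the error $o(1)$ in Proposition~\ref{prop:first} by $O(\delta)$ at most points.

\subsection{Pairs near the boundary of a neighborhood}

A realization may depend on the sample in an arbitrary way. We therefore need pairs at almost critical distance between \emph{arbitrary} subsets of positive density. We find them by a second-moment estimate for overlapping shells, in the manner of C\'ordoba's argument for tubes \cite{Cordoba}.

\begin{lemma}\label{lem:mixing}
Consider a blow-up sequence. Let $D,D'$ be balls of diameter at most $1/2$, and let $A_n\subset X\cap D$ and $A_n'\subset X\cap D'$. Suppose that $\nu_n|_{A_n}\to f\,dx$ and $\nu_n|_{A_n'}\to g\,dx$ weakly, and that
\[
 \iint f(a)g(a+e)\,da\,d\sigma(e)>0.
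\]
Then, for either sign and all large $n$, there are $a\in A_n$ and $x\in A_n'$ with
\[
 0<\pm(|x-a|-r(a))<\delta.
\]
\end{lemma}

\begin{proof}
Fix the sign, and suppose that the conclusion fails along a subsequence. Put $h=(\ell^2/k)^{1/d}$. Since $d\ge2$, we have $h\ge\ell/\sqrt k$, and so
\begin{equation}\label{eq:h}
 \sqrt{\ell/k}=o(h),\qquad\delta=o(h),\qquad h^d/\delta\to0.
\end{equation}
Let $Z_n$ be a maximal $h$-separated subset of $A_n$. Then $\#Z_n\le Ch^{-d}=Ck/\ell^2$. By \eqref{eq:count}, balls of radius $h$ have $\nu_n$-measure $O(h^d)$. After passing to a subsequence, it follows that
\[
 h^d\sum_{a\in Z_n}\delta_a\to f_1\,dx,\qquad cf\le f_1\le C.
\]
Define
\[
 \Sigma_a=\{x:0<\pm(|x-a|-r(a))<\delta\},\qquad
 F_n=\frac{h^d}{\delta}\sum_{a\in Z_n}\mathbf 1_{\Sigma_a}.
\]
Since $r\to1$, the measures $F_n\,dx$ converge weakly to $F\,dx$, where $F=f_1*\sigma$.

We claim that $F_n\to F$ in $L^2$. In the expansion of $\|F_n\|_2^2$, the diagonal terms contribute $O(h^d/\delta)=o(1)$. Let $a,b\in Z_n$ be distinct, so that $L=|a-b|\in[h,1/2]$. Let $t$ and $t'$ be within $\delta$ of $r(a)$ and $r(b)$. By \eqref{eq:local-radius} and \eqref{eq:h}, we have $t,t'=1+o(1)$ and $t-t'=o(L)$. The height in \eqref{eq:bipolar} therefore satisfies $H^2=1-L^2/4+o(1)$. Hence, uniformly in $a$ and $b$,
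\[
 \delta^{-2}|\Sigma_a\cap\Sigma_b|=(1+o(1))J(1,1,L)\le C/L.
\]
By separation, the pairs with $L\le L_0$ contribute $O(L_0^{d-1})$ to $\|F_n\|_2^2$. Letting first $n\to\infty$ and then $L_0\to0$, we obtain
\[
 \|F_n\|_2^2\to\iint f_1(a)f_1(b)J(1,1,|a-b|)\,da\,db=\|F\|_2^2.
\]
Together with weak convergence, this proves the claim.

By assumption, $A_n'$ lies in $U_n=D'\setminus\bigcup_{a\in Z_n}\Sigma_a$. We may assume that $\mathbf 1_{U_n}\to g_1$ weakly in $L^2$. For any ball $B$, the set $B\cap U_n$ belongs to $\mathcal S_m$ with $m=\#Z_n+1$, and $m\ell=o(k)$. Thus \eqref{eq:local-count} gives $\int_Bg\le\int_Bg_1$, so $g\le g_1$ almost everywhere. Since $F_n=0$ on $U_n$,
\[
 \int gF\le\lim_{n\to\infty}\int_{U_n}F=\lim_{n\to\infty}\int_{U_n}(F-F_n)=0.
\]
But $\int gF\ge c\iint f(a)g(a+e)\,da\,d\sigma(e)>0$, a contradiction.
\end{proof}

\subsection{The second normalization}

The next statement is in the original coordinates.

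\begin{proposition}\label{prop:second}
There are constants $\Lambda$ and $K$ with the following property for all large $n$. Let $\varphi$ be a realization, and let $z\in\Omega$ satisfy $\dist(z,\partial\Omega)\ge\Lambda\rho$. Then there is a similarity $T$, of ratio $\lambda$, such that
\begin{equation}\label{eq:good}
 \bigl|\bigl(T\varphi(x)-x,\ \lambda R(x)-r(x)\bigr)\bigr|\le K\delta\rho
\end{equation}
at $3k/4$ or more points $x\in X\cap B(z,\rho_z)$.
\end{proposition}

\begin{proof}
Suppose not. We obtain realizations $\varphi$ along a blow-up sequence with the following property. In the blow-up coordinates, let $M=M_n$ be the infimum of all $t$ for which some $T$ makes the left side of \eqref{eq:good} at most $t$ at $3k/4$ or more points of $X\cap B(0,1)$. Then $M/\delta\to\infty$.

Normalize $\varphi$ as in Proposition~\ref{prop:first}. Since $B(0,1)$ contains $(1+o(1))k$ sample points, $M\to0$. Choose $T$ that works with $t=2M$. At the corresponding points, $\lambda R=r+o(1)$ gives $\lambda\to1$, and then $Tx-x=o(1)$. By Lemma~\ref{lem:affine}, $T$ tends to the identity. After replacing $\varphi$ by $T\varphi$, the function
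\[
 w(x)=\bigl(\varphi(x)-x,\ R(x)-r(x)\bigr)\in\R^d\times\R
\]
tends to $0$ uniformly on bounded sets, and $|w|\le2M$ at $3k/4$ or more points of $X\cap B(0,1)$.

The quotient $w/M$ need not be bounded, so we take its limit in homogeneous coordinates. Let
\[
 \Sph_+=\{(\tau,v,s)\in\R\times\R^d\times\R:\tau\ge0,\ \tau^2+|v|^2+s^2=1\},\qquad
 \xi_n(x)=\frac{(M,w(x))}{|(M,w(x))|}.
\]
Along a subsequence, the images of $\nu_n$ under $x\mapsto(x,\xi_n(x))$ converge vaguely to a measure $\pi$ on $\R^d\times\Sph_+$. Its first marginal is Lebesgue measure, so it disintegrates into probability measures $\pi_x$ on $\Sph_+$. The set
\[
 E=\{x:\pi_x(\{\tau>0\})>0\}
\]
has positive measure, because $|w|\le2M$ implies $\tau\ge1/\sqrt5$.

\emph{Step 1: the limiting equation.} We claim that, for almost every $(a,e)$,
\begin{equation}\label{eq:limit}
 e\cdot\Bigl(\frac{\tau}{\tau'}v'-v\Bigr)=s
\end{equation}
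for all $\xi=(\tau,v,s)\in\supp\pi_a$ and all $\xi'=(\tau',v',s')\in\supp\pi_{a+e}$ with $\tau'>0$.

Put $\Psi(a,\xi,x,\xi')=(x-a)\cdot(\tau v'/\tau'-v)-s$. Fix a countable base of $\Sph_+$ consisting of open sets $U$ with $\pi(\R^d\times\partial U)=0$. Consider base sets $U,U'$ and rational balls $D,D'$ of diameter at most $1/2$ with two properties: $\tau'$ is bounded away from $0$ on $U'$, and on $D\times U\times D'\times U'$ the function $\Psi$ has one sign and is bounded away from $0$. Let
\[
 A_n=\{a\in X\cap D:\xi_n(a)\in U\},\qquad A_n'=\{x\in X\cap D':\xi_n(x)\in U'\}.
\]
Their limiting densities are $f(a)=\mathbf 1_D(a)\pi_a(U)$ and $g(x)=\mathbf 1_{D'}(x)\pi_x(U')$.

Suppose that $a\in A_n$, $x\in A_n'$, and $||x-a|-r(a)|<\delta$. Put $W=|(M,w(a))|$. Then $W\to0$, $\delta=o(W)$, $|w(x)|=O(W)$, and $|x-a|\to1$. Taylor expansion of the norm at $x-a$ gives, uniformly,
\[
 |\varphi(x)-\varphi(a)|-R(a)=W\bigl(\Psi(a,\xi_n(a),x,\xi_n(x))+o(1)\bigr).
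\]
By \eqref{eq:balls}, the sign of $\Psi$ determines whether $|x-a|\le r(a)$. One of the two signs in Lemma~\ref{lem:mixing} is thus excluded, and so $f(a)g(a+e)=0$ for almost every $(a,e)$.

Discard these null sets for the countably many choices of $D,U,D',U'$. If \eqref{eq:limit} failed at a remaining pair $(a,e)$, continuity of $\Psi$ would give a choice with $f(a)g(a+e)>0$. This proves the claim.

\emph{Step 2: the limit is an infinitesimal similarity.} A hyperplane meets $\Sph^{d-1}$ in a $\sigma$-null set. Thus
\begin{equation}\label{eq:hyperplane}
 \sigma\{e:e\cdot v+s=0\}>0\quad\implies\quad(v,s)=0.
\end{equation}
By \eqref{eq:limit} and \eqref{eq:hyperplane}, for almost every $a$ with $\sigma\{e:a+e\in E\}>0$, the support of $\pi_a$ contains no point with $\tau=0$. In particular, such a point $a$ lies in $E$. Hence $\mathbf 1_E(a+e)\le\mathbf 1_E(a)$ for almost every $(a,e)$, and equality follows by symmetry. By \eqref{eq:ergodic}, $E$ has full measure. Consequently, $\supp\pi_a\subset\{\tau>0\}$ for almost every $a$.

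Divide \eqref{eq:limit} by $\tau$ and subtract the equations for two points of $\supp\pi_a$. By \eqref{eq:hyperplane}, the two points coincide. Thus $\pi_a$ is a point mass at a multiple of some vector $(1,v(a),s(a))$, and the measurable functions $v,s$ satisfy \eqref{eq:infinitesimal}. Lemma~\ref{lem:infinitesimal} gives $s=\beta$ and $v(x)=\beta x+Ax+b$.

\emph{Step 3: the contradiction.} The measure $\pi$ is carried by the graph of a continuous function. Hence, at all but $o(k)$ points of $X\cap B(0,1)$,
\[
 \varphi(x)=x+M(\beta x+Ax+b)+o(M),\qquad R(x)=r(x)+M\beta+o(M).
\]
The map $T(y)=\exp(-M(\beta I+A))y-Mb$ is a similarity of ratio $\exp(-M\beta)$. Since $r\to1$, it makes the left side of \eqref{eq:good} equal to $o(M)$ at these points. This contradicts the definition of $M$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rigid}}

We always have $\Delta(X)\le\diam\Omega$, so we may assume that $\kappa\ge\ell^3$. Then $k\ge n^{1/(d+1)}$ and $\delta/\rho=\ell^3/\kappa\le1$. Let $\varphi$ be a realization. The set
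\[
 \Omega_n=\{z\in\Omega:\dist(z,\partial\Omega)\ge\Lambda\rho\}
\]
is convex. For $z\in\Omega_n$, let $T_z$ and $\lambda_z$ be given by Proposition~\ref{prop:second}, and let $G_z$ be the set of points of $X\cap B(z,\rho_z)$ satisfying \eqref{eq:good}.

Let $z,z'\in\Omega_n$ and $|z-z'|\le c_2\rho$, where $c_2$ is a small constant. By \eqref{eq:count}, the union $B(z,\rho_z)\cup B(z',\rho_{z'})$ contains at most $5k/4$ sample points. Hence $\#(G_z\cap G_{z'})\ge k/4$. At these common points, \eqref{eq:good} and \eqref{eq:radius} give $\lambda_z/\lambda_{z'}=1+O(\delta)$, and then $T_zT_{z'}^{-1}x=x+O(\delta\rho)$. By Lemma~\ref{lem:affine},
\[
 \|T_zT_{z'}^{-1}-I\|\le C\delta,
\]
where affine maps are regarded as matrices of order $d+1$, with the operator norm.

Fix $z_0\in\Omega_n$. Every $z\in\Omega_n$ is reached from $z_0$ in at most $C/\rho$ such steps. Multiplying the matrices gives
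\begin{equation}\label{eq:glue}
 \|T_{z_0}T_z^{-1}-I\|\le(1+C\delta)^{C/\rho}-1\le C'\delta/\rho.
\end{equation}

Finally, let $x$ be any point of $X$. By convexity, there is $z\in\Omega_n$ with $|x-z|\le C\rho$. Choose $y\in G_z$. Lemma~\ref{lem:chain}, applied to $T_z\varphi$, gives
\[
 |T_z\varphi(x)-T_z\varphi(y)|\le C\lambda_zR(y)\le C'\rho.
\]
Thus $T_z\varphi(x)=x+O(\rho)$, and \eqref{eq:glue} yields $T_{z_0}\varphi(x)=x+O(\rho+\delta/\rho)$. The theorem now follows from Lemma~\ref{lem:count}.\qed

\section{Conformal deformations and proof of Theorem~\ref{thm:flexible}}\label{sec:flexible}

A conformal map can violate only those comparisons in \eqref{eq:realization} that are almost ties. We show that these form small clusters, and we replace the map by a similarity on each cluster.

\subsection{Clusters of critical triples}

Put $\gamma=\rho/(k\ell^3)$. A triple $(x;y,z)$ of sample points is \emph{critical} if
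\[
 y\in N(x),\qquad z\notin N(x),\qquad|x-z|-|x-y|\le\gamma.
\]
We call $x$ its \emph{center} and $y,z$ its \emph{ends}. By \eqref{eq:radius}, the three points are distinct, and both ends lie within $(C_1+1)\rho$ of the center. The \emph{clusters} are the classes of the equivalence relation on $X$ generated by membership in a common critical triple.

\begin{lemma}\label{lem:cluster}
Almost surely, for all large $n$, every cluster has diameter at most $C\ell\rho$.
\end{lemma}

\begin{proof}
Put $m=2\lceil\ell\rceil$. Suppose that $X$ is regular and some cluster has diameter greater than $2(C_1+1)m\rho$. A shortest chain between two distant points of it begins with critical triples $E_1,\dots,E_m$ in which consecutive triples meet and all other pairs are disjoint. There are at most $64^m$ patterns of coincidences among their entries. Fix a pattern, involving $q\le3m$ distinct points, and fix one of the at most $n^q$ choices of their indices. Let $X'$ consist of the other $n-q$ sample points.

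A shell of width $2\gamma$ and radius $O(\rho)$ has $\mu$-measure
\begin{equation}\label{eq:thin}
 O(\rho^{d-1}\gamma)=O\bigl(1/(n\ell^3)\bigr).
\end{equation}
By \eqref{eq:count}, it contains $O(\ell)$ sample points. Hence, for a suitable constant $C_2$, every critical triple $(x;y,z)$ satisfies $x\leadsto y$ and $x\leadsto z$, where
\[
 x\leadsto y\quad\text{means}\quad
 |x-y|\le(C_1+1)\rho\ \text{ and }\ \bigl|\#(X'\cap B(x,|x-y|))-k\bigr|\le C_2\ell.
\]
Regularity of $X$ also implies the following property of $X'$:
\begin{equation}\label{eq:sparse}
 S\in\mathcal S_1,\quad\#(X'\cap S)\le2C_2\ell\quad\implies\quad\mu(S)\le C_3\ell/n.
\end{equation}
We condition on a value of $X'$ satisfying \eqref{eq:sparse}. The relation $\leadsto$ is then fixed, and the $q$ chosen points are independent with law $\mu$.

We claim that, for all $x,y\in\Omega$,
\begin{equation}\label{eq:degree}
 \mu\{y':x\leadsto y'\}\le C\ell/n,\qquad\mu\{x':x'\leadsto y\}\le C\ell/n.
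\end{equation}
The first bound follows by applying \eqref{eq:sparse} to shells centered at $x$. For the second, fix $e$. The balls $B_t=B(y+te,t)$ increase with $t$. If $y+te\in\Omega$ and $t\le t_0$, then \eqref{eq:cone} gives
\[
 \frac{d}{dt}|\Omega\cap B_t|
 =t^{d-1}\int\mathbf 1_\Omega(y+te+te')(1+e\cdot e')\,d\sigma(e')\ge ct^{d-1}.
\]
Suppose that $t_1<t_2$, and that $y+t_ie\in\Omega$ and $y+t_ie\leadsto y$ for $i=1,2$. Then $B_{t_2}\setminus B_{t_1}$ contains at most $2C_2\ell$ points of $X'$. By convexity, the last display, and \eqref{eq:sparse}, we get $t_2^d-t_1^d\le C\ell/n$. Integration in polar coordinates about $y$ proves the second bound.

Now expose the $q$ points one at a time, starting with the center of $E_1$ and treating the triples in order. Within a triple, expose the center first if it is new. The conditional probability that a new point meets its requirements is bounded as follows.
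\begin{itemize}
\item For a new center of $E_i$ with $i>1$, one end is already exposed. The bound is $C\ell/n$ by \eqref{eq:degree}.
\item For a new end whose partner is not yet exposed, the bound is again $C\ell/n$.
\item For a new end whose partner is exposed, the bound is $C/(n\ell^3)$ by \eqref{eq:thin}.
\end{itemize}
Each triple contributes at most one factor of the first two kinds. It contributes one of the third kind whenever it has a new end. If $E_i$ has no new end and $i<m$, then both of its ends lie in $E_{i-1}$. In that case $E_{i+1}$ meets $E_i$ only in its center, and so has a new end. Thus there are at least $m/2$ factors of the third kind.

The probability for the fixed pattern and indices is therefore at most $n^{1-q}C^m\ell^{m}\ell^{-3m/2}$. Summing over patterns and indices gives
\[
 n\,(64C\ell^{-1/2})^m\le n^{-2}
\]
for large $n$. Lemma~\ref{lem:count} and the Borel--Cantelli lemma complete the proof.
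\end{proof}

\begin{proposition}\label{prop:repair}
For each $b\ge1$ there is $c_b>0$ such that the following holds almost surely for all large $n$. Let $f\colon\Omega\to\R^d$ be conformal and $b$-bi-Lipschitz, with $\|D^2f\|\le t\le c_b/(\kappa\ell^5)$. Then there is a realization $\varphi$ with
\[
 \max_X|\varphi-f|\le Ct\ell^2\rho^2.
\]
\end{proposition}

\begin{proof}
On each cluster, let $\varphi$ be the first-order Taylor polynomial of $f$ at a point of that cluster. It is a similarity, since $f$ is conformal. By Lemma~\ref{lem:cluster},
\[
 \max_X|\varphi-f|\le Ct\ell^2\rho^2\le Cc_b\gamma.
\]
Let $y\in N(x)$ and $z\in X\setminus N(x)$. If $(x;y,z)$ is critical, its points lie in one cluster, and \eqref{eq:realization} holds.

Otherwise $|x-z|-|x-y|>\gamma$. If $|x-z|\le b(bC_1+1)\rho$, Taylor expansion at $x$ gives
\[
 |f(x)-f(z)|-|f(x)-f(y)|\ge\gamma/b-O(t\rho^2)\ge\gamma/(2b).
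\]
If $|x-z|>b(bC_1+1)\rho$, the same difference is at least $\rho$, by \eqref{eq:radius} and the bi-Lipschitz bound. Replacing $f$ by $\varphi$ changes the difference by at most $4Cc_b\gamma$. Hence \eqref{eq:realization} holds if $c_b$ is small enough.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:flexible}}

In (i), the map $f$ is bi-Lipschitz on $\Omega$ and has bounded second derivatives there. Since $\kappa\ell^5\to0$, Proposition~\ref{prop:repair} applies for large $n$, with an error $O(\gamma)$.

For (ii), fix a unit vector $e$ and consider the M\"obius transformations
\[
 f_t(x)=\frac{x-t|x|^2e}{1-2t\,e\cdot x+t^2|x|^2}=x+tQ(x)+O(t^2),
 \qquad Q(x)=2(e\cdot x)x-|x|^2e.
\]
For small $t$, they are $2$-bi-Lipschitz on $\Omega$ and $\|D^2f_t\|=O(t)$. Let $t=\varepsilon\min\{1,1/(\kappa\ell^5)\}$, where $\varepsilon>0$ is a small constant. The assumption on $k$ gives $\ell\rho\to0$. Proposition~\ref{prop:repair} therefore provides a realization with
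\[
 \varphi(x)=x+t\bigl(Q(x)+O(\varepsilon)+o(1)\bigr)\qquad(x\in X).
\]

Suppose that a similarity $S$ satisfies $\max_X|S\varphi(x)-x|\le\varepsilon t$. Its ratio is at least $1/2$ when $\varepsilon$ is small, and so $|\varphi(x)-S^{-1}x|\le2\varepsilon t$ on $X$. Thus $Q$ is within $O(\varepsilon)+o(1)$ of the affine map $(S^{-1}x-x)/t$ on $X$. This is impossible for small $\varepsilon$ and large $n$, because $Q$ is not affine and $X$ becomes dense in $\Omega$. Hence $\Delta(X)\ge\varepsilon t$.\qed

\begin{remark}
The algorithm of \cite{TvL} minimizes a penalty that vanishes when all inequalities \eqref{eq:realization} hold with a fixed margin. After a dilation, every realization is a global minimizer. Under the hypothesis of Theorem~\ref{thm:flexible}(i), the penalty therefore has exact minimizers whose rescaled empirical measures converge to $f_*\mu$, for every conformal embedding $f$ of a neighborhood of $\overline\Omega$.
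\end{remark}

\end{document}
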